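\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Thm}[Lemma]{Theorem}
\newtheorem{Prop}[Lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[Lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\DD}{\mathbb{D}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OOO}{\mathcal{O}}
\newcommand{\XXX}{\mathcal{X}}
\newcommand{\Fa}{\mathfrak{a}}
\newcommand{\Fb}{\mathfrak{b}}
\newcommand{\Acris}{A_{\mathrm{cris}}}
\newcommand{\uAcris}{\underline{A}{}_{\mathrm{cris}}}
\newcommand{\sExt}{\mathcal{E}xt}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\ul}{\underline}

\DeclareMathOperator{\BT}{BT}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Hom}{Hom}
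\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Win}{Win}

\begin{document}

\title[Dieudonn\'e theory via Tate modules]
{Dieudonn\'e theory over semiperfect rings via Tate modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lau's theorem that $p$-divisible groups over an
iso-balanced semiperfect ring $R$ are classified by windows over $\Acris(R)$.
The proof covers all primes and all semiperfect rings whose Frobenius has
nilpotent kernel. It does not use the deformation theory of $p$-divisible
groups. The hypothesis on $R$ is needed only for one computation with the
logarithm.
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$, and call an $\FF_p$-algebra $R$ semiperfect if its Frobenius
$\phi$ is onto. This note gives a new proof of the main result of
\cite{Lau:Semiperfect}, which classifies the $p$-divisible groups over a large
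class of such rings.

\subsection*{The equivalence.}
Scholze and Weinstein \cite{SW} constructed a divided Frobenius $\sigma_1$ on
the kernel $\Fil\Acris(R)$ of $\Acris(R)\to R$. This makes $\Acris(R)$ into a
frame $\uAcris(R)$. Since the ring may have $p$-torsion, it is not obvious that
the Frobenius of a Dieudonn\'e module can be divided in the same way.

\begin{Thm}
\label{Th:Intro-functor}
There is exactly one way, functorial in the semiperfect ring $R$ and in the
$p$-divisible group $G$ over $R$, to extend the filtered Dieudonn\'e module
$M(G)$ over $\Acris(R)$ to a window. This defines contravariant functors
\[
\Phi_R:\BT(\Spec R)\to\Win(\uAcris(R)).
\]
\end{Thm}

This is \cite[Th.~1.1]{Lau:Semiperfect}; we reprove it as
Theorem~\ref{Th:functor}. The ring $R$ is \emph{balanced} if $\Ker(\phi)^p=0$,
\emph{iso-balanced} if its quotient by some nilpotent ideal is balanced, and
\emph{$F$-nilpotent} if $\Ker(\phi)$ is a nilpotent ideal. Each of these
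conditions implies the next.

\begin{Thm}
\label{Th:Intro-equiv}
The functor $\Phi_R$ is essentially surjective for every semiperfect ring $R$.
It is an anti-equivalence if $R$ is $F$-nilpotent, in particular if $R$ is
iso-balanced.
\end{Thm}

See Theorems~\ref{Th:ff} and~\ref{Th:ess}. The iso-balanced case is
\cite[Th.~1.2]{Lau:Semiperfect}, and the $F$-nilpotent case was obtained later
in \cite[\S6]{Lau:Divided}. We do not revisit the application to perfectoid
rings in \cite[\S\S8--10]{Lau:Semiperfect}.

\subsection*{Earlier proofs.}
In \cite{Lau:Semiperfect} the functor $\Phi_R$ is defined by lifting $G$ to a
perfect ring, and universal deformation rings show that the lift does not
matter. The equivalence is proved first for balanced rings, by means of a
torsion free lift of $R$, the Grothendieck--Messing theorem, and a limit over
the Frobenius. The iso-balanced case then requires lifts with torsion, a chain
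of auxiliary frames whose window categories have to be compared, and the
Grothendieck--Messing theorem again. The proof in \cite{Lau:Divided} is also a
deformation to the perfect case.

There are now classifications over arbitrary $p$-nilpotent rings, by $F$-gauges
\cite{GM} and by sheared displays \cite{HL}. Their target categories are
different from ours. The first uses derived algebraic geometry, and the second
again uses the Grothendieck--Messing theorem.

\subsection*{Dieudonn\'e modules via Tate modules.}
We use no frames other than $\uAcris$, and we never deform a $p$-divisible
group. The Tate module $TG$ is the spectrum of a semiperfect ring, and the
definition of the Dieudonn\'e crystal can be rewritten as
\begin{equation}
\label{Eq:Intro-M}
M(G)=\Hom(TG,\Acris).
\end{equation}
The divided Frobenius of $M(G)$ is then composition with $\sigma_1$. Moreover,
\eqref{Eq:Intro-M} and Cartier duality reduce full faithfulness to the
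following statement.

\begin{Prop}
\label{Pr:Intro-log}
For an $F$-nilpotent semiperfect ring $R$, the logarithm is a bijection
\[
T\mu_{p^\infty}(R)\to\{x\in\Fil\Acris(R)\mid\sigma_1(x)=x\}.
\]
\end{Prop}

See Proposition~\ref{Pr:log}. To prove it we write $\Acris(R)$ as the sum of
the image of $W(R^\flat)$ and an ideal on which $\sigma_1$ is contracting. On
$W(R^\flat)$ the map $\sigma_1$ is inverse to the Verschiebung, which is also
contracting. So the equation $\sigma_1(x)=x$ is solved by two geometric series,
and the torsion of $\Acris(R)$ plays no role. The same decomposition shows that
every window comes from $W(R^\flat)$, where Gabber's theorem applies.

Besides standard algebra, the proof uses the existence of $\sigma_1$, the basic
properties of the Dieudonn\'e crystal from \cite{BBM}, and Gabber's theorem for
perfect rings. These results are stated in \S\ref{Se:Not}. Nothing is taken
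without proof from \cite{Lau:Semiperfect} or from the later classifications.

\subsection*{Origin of the methods.}
The reduction to homomorphisms $\QQ_p/\ZZ_p\to\mu_{p^\infty}$ by means of Tate
modules is due to Scholze and Weinstein \cite[\S4]{SW}, following de Jong and
Messing \cite{dJM}. The closest model for our argument is the proof of full
faithfulness by Ansch\"utz and Le Bras \cite{ALB}, which they credit to Mathew
and which uses the prismatic form of \eqref{Eq:Intro-M}. They also reduce
essential surjectivity to the perfectoid case. Their proof applies to
quasi-syntomic rings, where in characteristic $p$ the ring $\Acris$ is torsion
free, and it quotes the analogue of Proposition~\ref{Pr:Intro-log} from work of
Bhatt, Morrow, Scholze and Lurie.

The ingredients of Lemma~\ref{Le:K} occur in \cite[\S4.2]{SW} and
\cite[\S7]{Lau:Semiperfect}. The two-sided series of \S\ref{Se:log} go back to
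Fontaine \cite{Fontaine}; see also \cite[\S4.2]{SW} and \cite{Drinfeld}. The
iteration in Theorem~\ref{Th:ess} is the usual one from the theory of displays
\cite{Zink,Lau:Frames}. Our contribution is the direct proof of
Proposition~\ref{Pr:Intro-log} in the presence of torsion, and the observation
that one elementary lemma then gives both halves of
Theorem~\ref{Th:Intro-equiv}.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Notation}
\label{Se:Not}

Divided powers are written $x^{[n]}$ and are compatible with those of $p\ZZ_p$.
Throughout, $R$ is a semiperfect ring, and
\[
S=R^\flat=\varprojlim(R,\phi),\qquad J=\Ker(S\to R),\qquad W=W(S).
\]
The ring $S$ is perfect, and $S=\varprojlim S/\phi^r(J)$. We give it the limit
topology. Let $V$ be the Verschiebung of $W$.

\subsection*{The frame}
Let $A=\Acris(R)$ be the $p$-adically completed PD envelope of $W\to R$, and
let $I=\Fil\Acris(R)$ be the kernel of $A\to R$. If $(B,\Fb)$ is a PD ring in
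which $p$ is nilpotent, every homomorphism $R\to B/\Fb$ lifts to a unique PD
homomorphism $A\to B$. We put $\sigma=\Acris(\phi)$; it is compatible with the
Frobenius of $W$. An element of $W$ and its image in $A$ are denoted by the
same letter, although $W\to A$ need not be injective.

By \cite[Lemma~4.1.8]{SW} or \cite[Prop.~2.6.1]{Drinfeld} there is a
$\sigma$-linear map $\sigma_1:I\to A$, functorial in $R$, such that
$p\sigma_1=\sigma$ and
\begin{equation}
\label{Eq:sigma1}
\sigma_1(p)=1,\qquad
\sigma_1([a]^{[n]})=\frac{(pn)!}{p\cdot n!}\,[a]^{[pn]}
\quad(a\in J,\ n\ge1).
\end{equation}
The first equation gives $\sigma_1(Vy)=y$ for $y\in W$. It also gives
$\sigma_1(p^{r+1}A)\subseteq p^rA$, so $\sigma_1$ is continuous for the
$p$-adic topology of $A$.

Each of the maps $A\to R$, $W\to S$ and $S\to R$ is the limit of a tower of
surjections whose kernels are nil ideals. Hence their kernels lie in the
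Jacobson radical, and finite projective modules and their direct sum
decompositions lift along these maps, uniquely up to isomorphism.

\subsection*{Windows}
A window over $\uAcris(R)=(A,I,R,\sigma,\sigma_1)$ is a quadruple
$(M,\Fil M,F,F_1)$ of the following kind. The $A$-module $M$ is finite
projective and has a decomposition $M=L\oplus P$, called normal, with
$\Fil M=L\oplus IP$. The maps $F:M\to M$ and $F_1:\Fil M\to M$ are
$\sigma$-linear and satisfy
\begin{equation}
\label{Eq:window}
F_1(ax)=\sigma_1(a)F(x)\qquad(a\in I,\ x\in M).
\end{equation}
Finally, the image of $F_1$ generates $M$. Equivalently, the linearisation
$\Psi^\sharp:\sigma^*M\to M$ of $\Psi=F_1|_L\oplus F|_P$ is bijective. Taking
$a=p$ in \eqref{Eq:window} shows that $F=pF_1$ on $\Fil M$.

For the perfect ring $S$ we have $\Acris(S)=W$. In this case every triple
$(L,P,\Psi)$ with $\Psi^\sharp$ bijective defines a window, by
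$F(x+y)=\Psi(px+y)$ for $x\in L$ and $y\in P$. Here $pM\subseteq F(M)$, and the
pair $(M,F)$ determines the window since $\Fil M=F^{-1}(pM)$ and $F_1=F/p$.

\subsection*{Dieudonn\'e crystals}
Let $G$ be a $p$-divisible group over $R$ with dual $G^\vee$, and write
$\mu=\mu_{p^\infty}$. We use the big fppf crystalline site of $\Spec R$ over
$\ZZ_p$. Its affine objects are the PD rings $(B,\Fb)$ with $p$ nilpotent in
$B$ and with an $R$-algebra structure on $B/\Fb$. Put $\OOO(B,\Fb)=B$, and
$\ul X(B,\Fb)=X(B/\Fb)$ for a functor $X$ on $R$-algebras. We need the
following results.

\begin{enumerate}
\item[(D1)]
The sheaf $\DD(G)=\sExt^1(\ul G,\OOO)$ is a finite locally free crystal whose
rank is the height of $G$, and it is compatible with base change
\cite[\S3.3]{BBM}. Thus $M(G)=\varprojlim_n\DD(G)_{A/p^n}$ is a finite
projective $A$-module, and $M(G_{R'})=M(G)\otimes_A\Acris(R')$ for semiperfect
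$R$-algebras $R'$. The map $F$ is the composite $M(G)\to M(G^{(p)})\to M(G)$ of
base change along $\phi$ and the map induced by the Frobenius
$F_G:G\to G^{(p)}$.

\item[(D2)]
The Hodge filtration of $\DD(G)_R=M(G)/IM(G)$ is the kernel of the natural map
to $\sExt^1(\ul G,\ul{\GG_a})_R$. It is a direct summand, compatible with base
change \cite[Cor.~3.3.5]{BBM}. Its inverse image in $M(G)$ is denoted by
$\Fil M(G)$. If $R$ is a perfect field, then $F(\Fil M(G))=pM(G)$; see
\cite[Prop.~4.3.10]{BBM}.

\item[(D3)]
There are perfect $A$-bilinear pairings $M(G)\times M(G^\vee)\to A$, compatible
with base change, under which $M(g)$ and $M(g^\vee)$ are adjoint for every
homomorphism $g$ \cite[\S5.3]{BBM}.

\item[(D4)]
(Gabber; see \cite[Th.~6.4]{Lau:Smoothness}.) Every finite projective
$W(S)$-module $M$ with a $\sigma$-linear injective map $F:M\to M$ such that
$pM\subseteq F(M)$ is isomorphic to $(M(G_0),F)$ for a $p$-divisible group
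$G_0$ over the perfect ring $S$.
\end{enumerate}

\section{Semiperfect rings}

\subsection{$F$-nilpotent rings}

The kernel of $\phi$ on $R$ is $\phi^{-1}(J)/J$. So $R$ is $F$-nilpotent if and
only if $J^N\subseteq\phi(J)$ for some $N$. By induction this inclusion gives
$J^{N^r}\subseteq\phi^r(J)$. Hence $F$-nilpotence is equivalent to the
condition
\begin{equation}
\label{Eq:Fnil}
\text{each of the ideals $\phi^r(J)$ contains a power of $J$.}
\end{equation}

\begin{Remark}
In \cite[Def.~4.4]{Lau:Semiperfect} iso-balanced rings are defined as the rings
isogenous to a balanced one, where an isogeny is a surjection whose kernel is
killed by a power of $\phi$. These rings are $F$-nilpotent too. Indeed, an
isogeny has the form $S/J'\to S/J$ with $\phi^n(J)\subseteq J'\subseteq J$.
Then $\phi^n(J^N)\subseteq J'^N\subseteq J^N$ for all $N$, so \eqref{Eq:Fnil}
holds for $J$ if and only if it holds for $J'$.
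\end{Remark}

\subsection{A decomposition of $\Acris$}

Let $R$ be any semiperfect ring. Let $K_0\subseteq A$ be the ideal generated by
all $[a]^{[n]}$ with $a\in J$ and $n\ge1$, and let
\[
K=\Bigl\{\,\sum_{i\ge0}p^ik_i\Bigm| k_i\in K_0\Bigr\}.
\]
This is an ideal of $A$ contained in $I$. We do not pass to its closure.

\begin{Lemma}
\label{Le:K}
The ideal $K$ has the following properties.
\begin{enumerate}
\item
\label{It:sum}
Every $x\in A$ can be written as $w+k$ with $w\in W$ and $k\in K$. If $x\in I$,
one can take $w\in VW$.
\item
\label{It:contract}
We have $\sigma_1(K)\subseteq K$ and $\sigma_1^2(K)\subseteq pK$.
\item
\label{It:meet}
If $u=(u_0,u_1,\ldots)\in W$ maps into $K$, then $u_i\in J^{p^i}$ for all $i$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) The kernel of $W\to R$ is generated by $p$ and the elements $[a]$ with
$a\in J$, so their divided powers generate the $W$-algebra $A/pA$. Thus every
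element of $A$ has the form $w+k+px'$ with $w\in W$, $k\in K_0$ and $x'\in A$.
Repeating this with $x'$ and passing to the limit gives the first assertion. If
$x\in I$, then $w=[a]+Vy$ with $a\in J$, and $[a]$ can be absorbed in $k$.

(2) The integer $(pn)!/(p\cdot n!)$ has $p$-adic valuation $n-1$. So
\eqref{Eq:sigma1} gives $\sigma_1(K_0)\subseteq K_0$ and
$\sigma_1^2(K_0)\subseteq pK_0$. Now use that $\sigma_1$ is continuous.

(3) Let $\Fa\subseteq W$ be the set of all $u$ with $u_i\in J^{p^i}$ for all
$i$. Give the $i$-th Witt coordinate the weight $p^i$. The $n$-th coordinate of
a sum is homogeneous of weight $p^n$, and that of a product is homogeneous of
weight $p^n$ in each factor. Hence $\Fa$ is an ideal. It is $p$-adically closed
because $p^nW=V^nW$. So $B=W/\Fa$ is $p$-adically complete, and $B/pB=R$. The
ideal $pB$ carries its canonical divided powers, and therefore $W\to B$ extends
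to a PD homomorphism $A\to B$. For $a\in J$ this map kills $[a]$ and hence all
$[a]^{[n]}$. By continuity it kills $K$. So the inverse image of $K$ in $W$
lies in $\Fa$.
\end{proof}

\section{The logarithm}
\label{Se:log}

The Tate module $T\mu(R)=\varprojlim\mu_{p^n}(R)$ is the subgroup $1+J$ of
$S^\times$. The series $\log(1+x)=\sum_{k\ge1}(-1)^{k-1}(k-1)!\,x^{[k]}$
defines a homomorphism $1+I\to I$, which maps $1+p^rA$ into $p^rA$ for
$r\ge1$. We obtain a homomorphism
\[
\ell:1+J\to I,\qquad\ell(z)=\log[z],
\]
which is functorial in $R$. It is continuous, since the elements of
$1+\phi^r(J)$ are $p^r$-th powers in $1+J$.

For $a\in J$ and $n\in\ZZ$ we define an element $e_n(a)\in I$, which plays the
role of $[a^{p^n}]/p^n$, by
\[
e_n(a)=V^{-n}[a]\quad(n\le0),\qquad
e_n(a)=(p^n-1)!\,[a]^{[p^n]}\quad(n\ge0).
\]
These elements tend to zero as $|n|\to\infty$, uniformly in $a$. By
\eqref{Eq:sigma1} and by functoriality we have
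\begin{equation}
\label{Eq:en}
\sigma_1(e_n(a))=e_{n+1}(a),\qquad
e_n(a^p)=\sigma(e_n(a))=p\,e_{n+1}(a).
\end{equation}

Let $E(X)=\exp(\sum_{m\ge0}X^{p^m}/p^m)\in\ZZ_p[[X]]$ be the Artin--Hasse
series. It induces a bijection $E:J\to1+J$, because $E(X)-1=X+\cdots$ is
invertible under composition and the elements of $J$ are topologically
nilpotent. The following formula is well known.

\begin{Lemma}
\label{Le:AH}
For $a\in J$ we have $\ell(E(a))=\sum_{n\in\ZZ}e_n(a)$. In particular,
$\sigma_1\circ\ell=\ell$.
\end{Lemma}

\begin{proof}
Fix $r\ge0$ and put $b=a^{1/p^r}$. Let $D$ be the $p$-adically completed PD
envelope of the ideal $(p,X^{p^r})$ of $\ZZ_p[X]$. Then
$\ZZ_p[[X]]\subseteq D\subseteq\QQ_p[[X]]$, and the definition of $E$ gives the
identity
\[
\log(E(X)^{p^r})=\sum_{m\ge0}p^{r-m}X^{p^m}
\]
in $D$. Applying the PD homomorphism $D\to A$ with $X\mapsto[b]$, we get
$\log(E([b])^{p^r})=\sum_{n\ge-r}e_n(a)$. Now $E([b])\equiv[E(b)]$ modulo $pA$,
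so $E([b])^{p^r}\equiv[E(a)]$ modulo $p^{r+1}A$. Let $r$ tend to infinity. The
last assertion follows from \eqref{Eq:en}.
\end{proof}

\begin{Prop}
\label{Pr:log}
If $R$ is $F$-nilpotent, then $\ell:1+J\to I^{\sigma_1=1}$ is bijective.
\end{Prop}

\begin{proof}
Assume that $\ell(E(a))=0$. By Lemma~\ref{Le:AH} the Witt vector
\[
(0,a,a,\ldots)=\sum_{n\ge1}V^n[a]
\]
maps to $-\sum_{n\ge0}e_n(a)$, which lies in $K$. By
Lemma~\ref{Le:K}\,\eqref{It:meet} the element $a$ lies in all powers of $J$, so
$a=0$ by \eqref{Eq:Fnil}. Thus $\ell$ is injective.

Let $x\in I$ satisfy $\sigma_1(x)=x$. By Lemma~\ref{Le:K}\,\eqref{It:sum} we
can write $x=Vy+k$ with $y\in W$ and $k\in K$. Then $Vy+k=y+\sigma_1(k)$, so
the Witt vector $u=y-Vy$ maps to $k-\sigma_1(k)\in K$. By
Lemma~\ref{Le:K}\,\eqref{It:meet} and \eqref{Eq:Fnil}, its coordinates $u_i$
lie in $J$ and tend to zero. Since $V^ny$ and $\sigma_1^n(k)$ tend to zero, the
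latter by Lemma~\ref{Le:K}\,\eqref{It:contract}, we have the telescoping sums
\[
Vy=\sum_{n\ge1}V^nu,\qquad k=\sum_{n\ge0}\sigma_1^n(u).
\]
Insert $u=\sum_{i\ge0}V^i[u_i]$. By \eqref{Eq:en} and the continuity of
$\sigma_1$ we get
\[
x=\sum_{n\in\ZZ}\ \sum_{i\ge0}e_{n-i}(u_i).
\]
For given $r$, almost all $u_i$ lie in $\phi^r(J)$, and for these $i$ the
second formula in \eqref{Eq:en} shows that $e_m(u_i)\in p^rA$ for all $m$. For
each of the remaining $i$ this holds for almost all $m$. So the double series
may be rearranged, and Lemma~\ref{Le:AH} gives
\[
x=\sum_{i\ge0}\ell(E(u_i))=\ell\Bigl(\,\prod_{i\ge0}E(u_i)\Bigr).
\]
The product converges in $1+J$ because $u_i\to0$.
\end{proof}

\section{Dieudonn\'e windows via Tate modules}

\subsection{The Tate module}

For a $p$-divisible group $G$ over $R$ we write
\[
TG=\varprojlim G[p^n]=\Spec R_G.
\]
Thus $TG(R')=\Hom(\QQ_p/\ZZ_p,G_{R'})$ and $TG^\vee(R')=\Hom(G_{R'},\mu)$.
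Multiplication by $p^n$ is injective on $TG$, and its cokernel as an fpqc sheaf
is $G[p^n]$. It follows that
\begin{equation}
\label{Eq:T-ff}
\Hom(G,H)=\Hom(TG,TH).
\end{equation}

\begin{Lemma}
\label{Le:RG}
The ring $R_G$ is semiperfect. It is $F$-nilpotent if $R$ is.
\end{Lemma}

\begin{proof}
Let $V_G:G^{(p)}\to G$ be the Verschiebung, and consider the homomorphism
\[
TG^{(p)}\to\Ker(F_G),\qquad t=(t_n)_{n\ge1}\mapsto V_G(t_1).
\]
A point $t$ lies in its kernel if and only if $V_G(t)\in p\,TG=V_GF_G(TG)$.
Since $F_G$ and $V_G$ are injective on Tate modules, $F_G$ identifies $TG$ with
this kernel. So the relative Frobenius $TG\to TG^{(p)}$ is a base change of the
zero section of $\Ker(F_G)$. This group scheme is finite locally free and
infinitesimal, so its zero section is defined by a nilpotent ideal. The
absolute Frobenius of $R_G$ factors as
\[
R_G\to R_G\otimes_{R,\phi}R\to R_G.
\]
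We have shown that the second map is surjective with nilpotent kernel. The
first map is surjective, and its kernel is generated by $\Ker(\phi:R\to R)$.
\end{proof}

If $X$ is a functor from semiperfect $R$-algebras to abelian groups, let
$\Hom(TG,X)$ be the group of additive natural transformations. By
Lemma~\ref{Le:RG} and the Yoneda lemma,
\begin{equation}
\label{Eq:Yoneda}
\Hom(TG,X)=\Ker\bigl(s^*-\mathrm{pr}_1^*-\mathrm{pr}_2^*:
X(R_G)\to X(R_{G\times G})\bigr),
\end{equation}
where $s$ is the addition of $TG$. If $X$ is a group scheme, these are just the
homomorphisms of group schemes.

\begin{Prop}
\label{Pr:M}
There is an $A$-linear isomorphism
\[
M(G)\cong\Hom(TG,\Acris),
\]
functorial in $G$ and $R$. It identifies $\Fil M(G)$ with
$\Hom(TG,\Fil\Acris)$, and $F$ with the map $m\mapsto\sigma\circ m$.
\end{Prop}

\begin{proof}
Fix $n\ge1$ and restrict all sheaves to the objects $(B,\Fb)$ with $p^nB=0$.
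For a semiperfect $R$-algebra $R'$, the sheaf $\ul{\Spec R'}$ is then
represented by $\Acris(R')/p^n$. In particular, global sections are given by
evaluation at $A/p^n$. Divided powers extend uniquely to flat $B$-algebras, so
we can also use the fpqc topology. Both $\OOO$ and $\ul X$, for an affine
$R$-scheme $X$, are fpqc sheaves.

The map $p:G\to G$ is a syntomic covering. A syntomic $B/\Fb$-algebra lifts,
Zariski locally, to a syntomic $B$-algebra \cite[Tag~00T0]{Stacks}, and $\Fb$
is a nil ideal. So every section of $\ul G$ over $(B,\Fb)$ becomes divisible by
$p$ over an affine fppf covering. Repeating this and taking the colimit, it
acquires a compatible system of $p$-power roots over an fpqc covering. Hence
the sequences
\begin{gather}
\label{Eq:seq1}
0\to\ul{G[p^n]}\to\ul G\xrightarrow{p^n}\ul G\to0,\\
\label{Eq:seq2}
0\to\ul{TG}\xrightarrow{p^n}\ul{TG}\to\ul{G[p^n]}\to0
\end{gather}
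are exact, the first for the fppf topology and the second for the fpqc
topology.

Let $\XXX$ be $\OOO$ or $\ul{\GG_a}$. Since $p^n\XXX=0$, the sequence
\eqref{Eq:seq1} gives $\sHom(\ul G,\XXX)=0$ and an isomorphism
$\sExt^1(\ul G,\XXX)\cong\sHom(\ul{G[p^n]},\XXX)$. Together with
\eqref{Eq:seq2} we obtain
\begin{equation}
\label{Eq:Ext}
\sExt^1(\ul G,\XXX)_{A/p^n}\cong\Hom(\ul{G[p^n]},\XXX)=\Hom(\ul{TG},\XXX).
\end{equation}
These isomorphisms are natural in $G$, $R$ and $\XXX$. They are compatible for
varying $n$, because \eqref{Eq:seq1} is the pushout of the same sequence for
$n+1$ along $p:G[p^{n+1}]\to G[p^n]$. The sheaves $\ul{TG}$ and
$\ul{TG}\times\ul{TG}$ are represented by $\Acris(R_G)/p^n$ and
$\Acris(R_{G\times G})/p^n$. So by \eqref{Eq:Yoneda}, for $\XXX=\OOO$ the last
group in \eqref{Eq:Ext} is $\Hom(TG,\Acris/p^n)$. The limit over $n$ is the
required isomorphism.

For $\XXX=\ul{\GG_a}$ the last group in \eqref{Eq:Ext} is $\Hom(TG,\GG_a)$. The
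sheaf $\sHom(\ul{G[p^n]},\ul{\GG_a})$ has the same value at $A/p^n$ and at $R$,
namely $\Hom(G[p^n],\GG_a)$. So by (D2), $\Fil M(G)$ is the kernel of
$\Hom(TG,\Acris)\to\Hom(TG,\GG_a)$, as claimed.

Finally, for $t\in TG(R')$ the point $F_G(t)$ is the image of $t$ under
$\phi:R'\to R'$, where the target is an $R$-algebra through $\phi$. Hence
$(Fm)(t)=m(\phi(t))=\sigma(m(t))$ by the naturality of $m$.
\end{proof}

From now on we identify $M(G)$ with $\Hom(TG,\Acris)$. If $t\in TG(R')$ is
viewed as a homomorphism $\QQ_p/\ZZ_p\to G_{R'}$, then
\begin{equation}
\label{Eq:eval}
m(t)=(M(t)m)(1)\qquad(m\in M(G)).
\end{equation}
Here and below we suppress base change from the notation.

\subsection{The window structure}

\begin{Thm}
\label{Th:functor}
The formula $F_1(m)=\sigma_1\circ m$ defines a window
\[
\Phi_R(G)=(M(G),\Fil M(G),F,F_1).
\]
This is the only choice of $F_1$ which gives windows that are functorial in $G$
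and compatible with base change in $R$.
\end{Thm}

\begin{proof}
By Proposition~\ref{Pr:M} the map $F_1$ is well defined, $\sigma$-linear, and
functorial in $G$ and $R$. It satisfies \eqref{Eq:window} because
$\sigma_1(a\,m(t))=\sigma_1(a)\sigma(m(t))$ for $a\in I$. A normal
decomposition is obtained by lifting a splitting of the Hodge filtration.
Whether $\Psi^\sharp$ is bijective can be checked modulo the maximal ideals of
$A$, which contain $I$. By base change we may therefore assume that $R$ is a
perfect field, and then $F_1$ is surjective by (D2).

Let $F_1'$ be a second choice. It agrees with $F_1$ for the group
$\QQ_p/\ZZ_p$ over $\FF_p$, since there both maps equal $F/p$. By base change
they agree for $\QQ_p/\ZZ_p$ over every semiperfect ring. For $m\in\Fil M(G)$
and $t\in TG(R')$ it follows that $M(t)F_1'm=M(t)F_1m$. Hence $F_1'm=F_1m$ by
\eqref{Eq:eval}.
\end{proof}

By uniqueness, $\Phi_R$ is the functor denoted by $\Phi_R^{\mathrm{cris}}$ in
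\cite{Lau:Semiperfect}.

\section{The equivalence}

\subsection{Full faithfulness}

The logarithm $\ell$ is an element of $\Hom(T\mu,\Acris)=M(\mu)$. For a
homomorphism $h:G\to\mu$ we put
\[
\ell_h=M(h)\ell=\ell\circ Th\in M(G).
\]

\begin{Lemma}
\label{Le:fixed}
If $R$ is $F$-nilpotent, then $h\mapsto\ell_h$ is an isomorphism
\[
TG^\vee(R)=\Hom(G,\mu)\xrightarrow{\ \sim\ }(\Fil M(G))^{F_1=1}.
\]
\end{Lemma}

\begin{proof}
The left side is $\Hom(TG,T\mu)$ by \eqref{Eq:T-ff}. The right side is
$\Hom(TG,(\Fil\Acris)^{\sigma_1=1})$ by the definition of $F_1$. In view of
\eqref{Eq:Yoneda} it suffices to apply Proposition~\ref{Pr:log} to $R_G$ and
$R_{G\times G}$, which are $F$-nilpotent by Lemma~\ref{Le:RG}.
\end{proof}

\begin{Lemma}
\label{Le:separate}
Let $H$ be a $p$-divisible group over $R$, and let $h:H_{R'}\to\mu$ be the
universal homomorphism over $R'=R_{H^\vee}$. Let $f:M(H)\to N$ be a linear map
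to a finite projective $A$-module. If the base change of $f$ to $\Acris(R')$
kills $\ell_h$, then $f=0$.
\end{Lemma}

\begin{proof}
We first show that $\ell$ is a basis of $M(\mu)$. It suffices to do this over
$\FF_p$, where $M(\mu)$ is a free $\ZZ_p$-module of rank one. So we need that
$\ell$ is not divisible by $p$. Let $B=\FF_p[t^{1/p^\infty}]/(t^2)$, and give
the ideal $tB$ the divided powers with $x^{[n]}=0$ for $n\ge2$. The resulting
map $\Acris(B/tB)\to B$ kills $p$ and sends $\ell(1+t)$ to $t\ne0$, as
required.

We may assume that $N=A$. By (D3) we have $f=\langle\,\cdot\,,m\rangle$ for
some $m\in M(H^\vee)$, and
\[
0=\langle M(h)\ell,m\rangle=\langle\ell,M(h^\vee)m\rangle.
\]
Since $\ell$ is a basis, $M(h^\vee)m=0$, and \eqref{Eq:eval} gives
$m(h^\vee)=0$. But $h^\vee$ is the universal point of $TH^\vee$, so $m=0$.
\end{proof}

\begin{Thm}
\label{Th:ff}
If $R$ is $F$-nilpotent, then $\Phi_R$ is fully faithful.
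\end{Thm}

\begin{proof}
Let $f:\Phi_R(H)\to\Phi_R(G)$ be a homomorphism of windows. By base change and
Lemma~\ref{Le:fixed} it induces homomorphisms $TH^\vee(R')\to TG^\vee(R')$,
natural in the $F$-nilpotent semiperfect $R$-algebra $R'$. By
Lemma~\ref{Le:RG} and the Yoneda lemma, these come from a unique homomorphism
of group schemes $TH^\vee\to TG^\vee$. So by \eqref{Eq:T-ff} and duality there
is a unique $g:G\to H$ such that
\[
f(\ell_h)=\ell_{h\circ g}=M(g)(\ell_h)
\]
for all such $R'$ and all $h:H_{R'}\to\mu$. In particular $f$ has at most one
preimage. Lemma~\ref{Le:separate}, applied to $f-M(g)$, shows that $f=M(g)$.
\end{proof}

\subsection{Essential surjectivity}

\begin{Thm}
\label{Th:ess}
For every semiperfect ring $R$, the functor $\Phi_R$ is essentially surjective.
\end{Thm}

\begin{proof}
By (D4), every window over $\uAcris(S)$ comes from a $p$-divisible group over
$S$. So it suffices to show that a given window $\ul M=(M,\Fil M,F,F_1)$ over
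$\uAcris(R)$ is isomorphic to the base change of a window over $\uAcris(S)$.

Choose a normal decomposition $M=L\oplus P$, with associated map $\Psi$. By
lifting $L/IL$ and $P/IP$ to $W$, we can write $L=L_0\otimes_WA$ and
$P=P_0\otimes_WA$ with finite projective $W$-modules $L_0$ and $P_0$. By
Lemma~\ref{Le:K}\,\eqref{It:sum} there is a $\sigma$-linear endomorphism
$\Psi_0$ of $L_0\oplus P_0$ such that
\[
\Psi_0^\sharp\otimes1\equiv\Psi^\sharp\mod K\cdot\Hom_A(\sigma^*M,M).
\]
The map $\Psi_0^\sharp$ is bijective because it becomes bijective over $R$. So
$(L_0,P_0,\Psi_0)$ defines a window over $\uAcris(S)$. Its base change has the
form $\ul M'=(M,\Fil M,F',F_1')$, and we claim that $\ul M\cong\ul M'$.

Let $g\in\End_A(M)$ preserve $\Fil M$. Since $\Psi^\sharp$ is bijective, there
is a unique $U(g)\in\End_A(M)$ with
\[
U(g)\circ F_1=F_1'\circ g\ \text{ on }L,\qquad
U(g)\circ F=F'\circ g\ \text{ on }P.
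\]
If $U(g)=g$, then $g$ is a homomorphism $\ul M\to\ul M'$; this follows from
\eqref{Eq:window} and from $F=pF_1$ on $\Fil M$. The map $U$ is additive. It is
$p$-adically continuous because it is defined on $p\End_A(M)$.

By the choice of $\Psi_0$ we have $U(1)-1\in K\End_A(M)$. For $a\in K$ and
$e\in\End_A(M)$, equation \eqref{Eq:window} gives $U(ae)=\sigma_1(a)e'$, where
$e'\in\End_A(M)$ is defined by $e'\Psi=F'e$ on $L$ and $e'\Psi=pF'e$ on $P$.
Hence by Lemma~\ref{Le:K}\,\eqref{It:contract} all $U^n(1)$ are defined and lie
in $1+K\End_A(M)$, and
\[
U^{n+1}(1)-U^n(1)=U^n(U(1)-1)\in p^{\lfloor n/2\rfloor}K\End_A(M).
\]
So $g=\lim U^n(1)$ exists, lies in $1+I\End_A(M)$, and satisfies $U(g)=g$.
Since $g\equiv1$ modulo $I$, it is an automorphism of $M$ with
$g(\Fil M)=\Fil M$. Thus $g$ is an isomorphism $\ul M\cong\ul M'$.
\end{proof}

Theorems~\ref{Th:ff} and~\ref{Th:ess} together prove
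Theorem~\ref{Th:Intro-equiv}.

\end{document}
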